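\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\bmax}{\beta_{\max}}

\title{An elementary proof of benign overfitting\\ in adaptive nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the result of Chhor, Sigalla and Tsybakov that local polynomial estimators with singular kernels interpolate the data and attain the minimax rates on H\"older classes, with known or unknown smoothness. Its only probabilistic tools are moment bounds and one binomial tail bound. We also correct the continuity statement for the adaptive estimator.
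\end{abstract}

\section{Introduction}

A regression estimator can pass through every noisy observation and still converge at the optimal rate. This was proved in \cite{BRT} for H\"older smoothness $\beta\le2$, using the Nadaraya--Watson estimator with a kernel that is singular at the origin. Chhor, Sigalla and Tsybakov \cite{CST} reached every $\beta>0$ with local polynomial estimators (LPE) and obtained adaptation to $\beta$ by selection on a held-out sample. These are Theorems 1 and 2 of \cite{CST}. We refer throughout to the version of June 2022.

The longest step in \cite{CST} is a lower bound on the smallest eigenvalue of the local design matrix, uniform over the support. The matrix is compared with its expectation by means of a fine net, Bernstein's inequality for the entries, and the Vapnik--Chervonenkis inequality for intersections of balls. Adaptation then uses an embedding lemma for H\"older classes and an oracle inequality from \cite{Weg}. We know of no other proof of the two theorems. Later non-asymptotic risk bounds for LPE in \cite{AGT} and \cite{Ching} assume bounded Lipschitz kernels, which excludes the singularity, and sub-exponential or bounded noise, respectively. The analysis of random designs in \cite{TAS} concerns noiseless data.

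The proof given here applies to the same estimators and the same kernels as in \cite{CST}. It rests on three observations.
\begin{itemize}
\item[(i)] The design matrix need not be compared with its expectation. A normalized polynomial stays away from zero on some small ball, so it suffices that all small balls contain enough design points. Uniformity over the location and over the polynomial is then automatic.
\item[(ii)] One identity, the normal equations centered at a reference polynomial, gives both interpolation and the risk bound. The reference is the constant $Y_j$ in the first case and the Taylor polynomial in the second.
\item[(iii)] The adaptive procedure compares only $O(\log^2 n)$ estimators. A maximum over them can be replaced by a sum, which reduces the oracle inequality to a variance computation.
\end{itemize}
The argument also weakens the assumptions on the noise. Bounded variance is enough when $\beta$ is known, and a moment of order greater than $2+4\beta/d$ replaces subgaussianity for adaptation.

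We prove every assertion of the two theorems except one, which is false as stated. Theorem 2 of \cite{CST} asserts that the adaptive estimator is continuous with probability at least $1-c\exp(-n^{2/(2+d)}/c)$. However, the procedure can select a bandwidth so small that some windows contain no data, and the estimator then jumps. Proposition \ref{prop:example} gives a counterexample. We show that adding an arbitrarily small ridge term preserves the rates and makes the estimator continuous and interpolating with probability one. The original and the regularized estimators are treated together.

Several ingredients have earlier sources. Observation (i) is a counting version of the norming set argument of scattered data approximation \cite{JSW,Wen}, and is close in spirit to the small-ball method \cite{KM}. A compactness argument for polynomials on sets of given measure appears in \cite{AT}, and counts of random points in balls are used in \cite{TAS}. Centering at the Taylor polynomial is classical \cite{FG}, as are interpolation by singular weights \cite{LS} and the analysis of hold-out selection by comparing the variance of the excess loss with its mean \cite[Chapter 7]{GKKW}. Regularized LPE are used in \cite{Fan,AGT}.

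\section{Preliminaries}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\Ball(x,r)$ for the closed ball in $\R^d$ with center $x$ and radius $r$, and $|A|$ for the Lebesgue measure of a set $A$. For a multi-index $s$, the symbols $|s|$, $s!$, $u^s$ and $D^s$ have their usual meaning. As in \cite{CST}, $\lfloor t\rfloor$ is the largest integer \emph{strictly} less than $t$. The Moore--Penrose inverse of a matrix $B$ is $B^+$. The positive constants $C,c$ may change between occurrences and depend only on the parameters listed in the statement being proved.

\subsection{Model}

The observations $(X_1,Y_1),\dots,(X_n,Y_n)$ are independent copies of a pair $(X,Y)\in\R^d\times\R$ such that $Y=f(X)+\xi$ and $\E(\xi\mid X)=0$. We put $\xi_i=Y_i-f(X_i)$.

\medskip\noindent
{\bf Assumption (A1).} {\it For some $\delta\ge0$ and $C_\xi>0$, we have $\E(|\xi|^{2+\delta}\mid X)\le C_\xi$.}

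\medskip\noindent
{\bf Assumption (A2).} {\it The vector $X$ has a density $p$ whose support $S$ is a convex compact subset of $\Ball(0,1)$, and $0<p_{\min}\le p\le p_{\max}$ on $S$.}

\medskip
These are the assumptions of \cite{CST}, except that $\delta=0$ is allowed. Assumption (A1) gives $\E(\xi^2\mid X)\le\sigma^2:=1+C_\xi$. The loss is measured in the norm $\|g\|_{L_2}=(\int g^2p)^{1/2}$. An estimator is \emph{interpolating} if its value at $X_i$ is $Y_i$ for every $i$.

\subsection{H\"older classes}

Let $f^{(k)}(x)$ be the $k$th derivative of $f$ at $x$, regarded as a $k$-linear form, and let $\|\cdot\|_*$ be the operator norm of such forms. For $\beta,L>0$, the class $\Sigma(\beta,L)$ consists of the $\lfloor\beta\rfloor$ times continuously differentiable functions on $\Ball(0,1)$ satisfying
\[
\max_{0\le k\le\lfloor\beta\rfloor}\sup_x\|f^{(k)}(x)\|_*
+\sup_{x\ne y}\frac{\|f^{(\lfloor\beta\rfloor)}(x)-f^{(\lfloor\beta\rfloor)}(y)\|_*}{\|x-y\|^{\beta-\lfloor\beta\rfloor}}\le L .
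\]
The minimax rate for the squared $L_2$ risk under smoothness $\beta$ is $1/A_n$ \cite{Stone}, where
\[
A_n=n^{\frac{2\beta}{2\beta+d}}.
\]
We use Taylor's formula in the following form. All proofs are in the Appendix.

\begin{lem}\label{lem:taylor}
Let $f\in\Sigma(\beta,L)$ and $0<b\le\beta$. If $T_x$ is the Taylor polynomial of $f$ at $x$ of degree $\lfloor b\rfloor$, then $|f(z)-T_x(z)|\le2^\beta L\|z-x\|^b$ for all $x,z\in\Ball(0,1)$.
\end{lem}

\section{Local polynomial estimators and singular kernels}

We consider two conditions on a measurable kernel $K:\R^d\to[0,\infty)$.
\begin{itemize}
\item[\bf(K1)] $K$ has compact support, $\int K^2<\infty$, and $K\ge c_0$ on $\Ball(0,\Delta)$ for some $c_0,\Delta>0$.
\item[\bf(K2)] $K$ is continuous on $\R^d\setminus\{0\}$ and singular, that is, $K(u)\to\infty$ as $u\to0$.
\end{itemize}
Both hold for $K(u)=\|u\|^{-t}(1-\|u\|)_+$ with $0<t<d/2$ and any positive value at $0$.

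Fix an integer $\ell\ge0$, a bandwidth $h>0$ and a number $\eta\in[0,1/n]$. Let $U(u)=(u^s/s!)_{|s|\le\ell}$ be the vector of monomials, with first component $1$. Throughout, we abbreviate $u_i=(X_i-x)/h$. Set
\[
B_{nx}=\frac1{nh^d}\sum_{i=1}^nK(u_i)U(u_i)U(u_i)^\top+\eta I,
\qquad
\hat\theta(x)=B_{nx}^+\,\frac1{nh^d}\sum_{i=1}^nK(u_i)U(u_i)Y_i .
\]

\begin{defi}
The LPE of order $\ell$ is $f_n(x)=U(0)^\top\hat\theta(x)$. For a singular kernel, this formula is used outside the design points, and $f_n(X_j)=\limsup_{x\to X_j}f_n(x)$.
\end{defi}

For $\eta=0$ this is exactly the estimator of \cite{CST}. Whenever $B_{nx}$ is invertible, the definition gives, for every vector $\theta$,
\begin{equation}\label{eq:identity}
B_{nx}\big(\hat\theta(x)-\theta\big)=r(x,\theta):=
\frac1{nh^d}\sum_{i=1}^nK(u_i)U(u_i)\big(Y_i-\theta^\top U(u_i)\big)-\eta\theta .
\end{equation}
The choice $\theta=Y_jU(0)$ removes the $j$th summand, the only one that can be unbounded near $X_j$. This leads to interpolation.

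\begin{lem}\label{lem:interp}
Assume (K2) and let the design points be distinct. Then $f_n$ is continuous at every $x\notin\{X_1,\dots,X_n\}$ at which $B_{nx}$ is invertible. If $\lmin(B_{nx})\ge\lambda>0$ on a punctured neighborhood of $X_j$, then $f_n(X_j)=Y_j$ and $f_n$ is continuous at $X_j$.
\end{lem}

The next lemma supplies the eigenvalue bound.

\begin{lem}\label{lem:design}
Assume (A2) and (K1), and let $0<h\le\alpha$. There is an event $\mathcal E$, determined by $X_1,\dots,X_n$, such that $\Prob(\mathcal E^c)\le Ch^{-d}e^{-cnh^d}$ and, on $\mathcal E$,
\[
\lmin(B_{nx})\ge\lambda\qquad\text{for all }x\in S\setminus\{X_1,\dots,X_n\}.
\]
The constants $\lambda,C,c>0$ depend only on $\ell,d,K,p_{\min},p_{\max},\alpha$.
\end{lem}

We say that the \emph{window at $x$ is empty} if $x$ is not a design point and $K(u_i)=0$ for all $i$.

\begin{cor}\label{cor:interp}
Under (A2), (K1) and (K2), the following hold almost surely.
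\begin{itemize}
\item[(a)] On $\mathcal E$, the estimator $f_n$ is interpolating and continuous on $S$.
\item[(b)] If $\ell=0$, it is interpolating, and continuous wherever the window is not empty.
\item[(c)] If $\eta>0$, it is interpolating and continuous on $\R^d$.
\end{itemize}
\end{cor}

\section{Minimax optimal interpolation}

As in \cite{CST}, we suppose that $f$ belongs to the class $\mathcal F_0$ of functions with $|f|\le L_0$ on $S$, where $L_0$ is known. The LPE is truncated as follows:
\begin{equation}\label{eq:trunc}
\bar f_n(x)=\big(f_n(x)\vee(-\mu)\big)\wedge\mu,
\qquad \mu=L_0\vee\max_{i\le n}|Y_i|.
\end{equation}
Truncation preserves interpolation and continuity. We bound the risk for all bandwidths at once, so that the same bound can be used for adaptation.

\begin{prop}\label{prop:risk}
Assume (A1), (A2) and (K1), and let $f\in\Sigma(\beta,L)\cap\mathcal F_0$. If $0<b\le\beta$, $\ell=\lfloor b\rfloor$ and $0<h\le\alpha$, then for every $x\in S$,
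\[
\E\big(\bar f_n(x)-f(x)\big)^2\le C\Big(h^{2b}+\frac1{nh^d}+nh^{-d}e^{-cnh^d}\Big).
\]
The constants depend only on $\beta,L,L_0,d,C_\xi,K,p_{\min},p_{\max},\alpha$.
\end{prop}

\begin{thm}\label{thm:known}
Assume (A1), (A2) and (K1), and let $f\in\Sigma(\beta,L)\cap\mathcal F_0$. Take $\ell=\lfloor\beta\rfloor$, $h=\alpha n^{-1/(2\beta+d)}$ with $\alpha>0$, and any $\eta\in[0,1/n]$.
\begin{itemize}
\item[(i)] We have
\[
\sup_{x\in S}\E\big(\bar f_n(x)-f(x)\big)^2\le Cn^{-\frac{2\beta}{2\beta+d}},
\qquad
\E\|\bar f_n-f\|_{L_2}^2\le Cn^{-\frac{2\beta}{2\beta+d}}.
\]
\item[(ii)] If (K2) also holds, then $\bar f_n$ is interpolating and continuous on $S$ with probability at least $1-Ce^{-A_n/C}$.
\end{itemize}
The constant $C$ depends only on the parameters listed in Proposition \ref{prop:risk}.
\end{thm}

The case $\eta=0$, $\delta>0$ is Theorem 1 of \cite{CST}.

\section{Adaptive interpolation}

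We recall the procedure of \cite{CST}. Let $n=2m\ge4$, $\alpha>0$ and $\bmax>1$. Let $\mathcal D_1$ consist of the first $m$ observations and $\mathcal D_2$ of the others. Define the grid
\[
\beta_j=\Big(1+\frac1{\log n}\Big)^j,\qquad -M\le j\le M_{\max},
\]
where $M=2\lfloor\log n\,\log\log n\rfloor$ and $M_{\max}=M\wedge\lfloor\log n\,\log\bmax\rfloor$. It has $O(\log^2n)$ points, all at most $\bmax$.
\begin{enumerate}
\item From $\mathcal D_1$ alone, compute the truncated LPE $\bar f_{n,j}$ of order $\lfloor\beta_j\rfloor$, with bandwidth $h_j=\alpha n^{-1/(2\beta_j+d)}$ and parameter $\eta\in[0,1/n]$. We call these estimators the candidates.
\item Let $\tilde f_n$ be a candidate minimizing the validation error $\sum_{k>m}(Y_k-\bar f_{n,j}(X_k))^2$.
\end{enumerate}
Define $\tilde g_n$ in the same way with the two subsamples exchanged. Let $w:\R^d\to[0,1]$ be any continuous function equal to $1$ at $X_1,\dots,X_m$ and to $0$ at $X_{m+1},\dots,X_n$. The final estimator is
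\[
\hat f_n=w\tilde f_n+(1-w)\tilde g_n .
\]
The selection step is controlled by the following inequality.

\begin{lem}\label{lem:select}
Assume (A1). Let $g_1,\dots,g_N$ be fixed functions with $|g_j-f|\le H$ on $S$, and let $\hat\jmath$ minimize $\sum_k(Y_k-g_j(X_k))^2$, the sum being over $m$ independent observations. Then
\[
\E\|g_{\hat\jmath}-f\|_{L_2}^2\le2\min_j\|g_j-f\|_{L_2}^2+\frac{2N(H^2+4\sigma^2)}m .
\]
\end{lem}

\begin{thm}\label{thm:adapt}
Assume (A2) and (K1), and let $\eta\in[0,1/n]$.
\begin{itemize}
\item[(i)] Let $\beta\in(0,\bmax]$ and $L>0$. If (A1) holds with $\delta>4\beta/d$, then
\[
\sup_{f\in\Sigma(\beta,L)\cap\mathcal F_0}\E\|\hat f_n-f\|_{L_2}^2\le Cn^{-\frac{2\beta}{2\beta+d}},
\]
where $C$ depends only on $\beta,L,L_0,d,\bmax,\delta,C_\xi,K,p_{\min},p_{\max},\alpha$.
\item[(ii)] Let (K2) hold and $\eta=0$. With probability at least $1-C\exp(-n^{2/(2+d)}/C)$, the estimator $\hat f_n$ is interpolating, and it is continuous on $S$ except possibly at points where a selected candidate with $\beta_j<1$ has an empty window. Here $C$ depends only on $d,\bmax,K,p_{\min},p_{\max},\alpha$.
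\item[(iii)] Let (K2) hold and $\eta>0$. With probability one, $\hat f_n$ is interpolating and continuous on $\R^d$.
\end{itemize}
\end{thm}

\noindent{\bf Remark 1.} Theorem 2 of \cite{CST} assumes that $\xi$ is $\sigma_\xi$-subgaussian given $X$. Then (A1) holds with $\delta=1+4\bmax/d$ and with $C_\xi$ depending only on $\sigma_\xi,\bmax,d$. Thus (i) contains the risk bound of that theorem for all $\beta\in(0,\bmax]$, with the same dependence of the constant.

\medskip
The statement in \cite{CST} makes no exception for empty windows. The next proposition shows that the exception is necessary. It plays no role in the proofs of the theorems.

\begin{prop}\label{prop:example}
Let $d=1$, $\eta=0$, $\alpha=L_0=1$, $\bmax=2$ and $K(u)=|u|^{-1/4}(1-|u|)_+$. Suppose that $w$ vanishes only at $X_{m+1},\dots,X_n$, as does the function proposed in \cite{CST}. Let $X$ be uniform on $[0,1]$ and $f\equiv1$. Let $\xi$ be independent of $X$, equal to $\pm1$ with probability $1/(2n)$ each and to $0$ otherwise. Then, for all large $n$ and any rule for breaking ties,
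\[
\Prob\big(\hat f_n\text{ is not continuous on }[0,1]\big)\ge e^{-7\sqrt n}.
\]
\end{prop}

This model satisfies the assumptions of \cite{CST} with $L=C_\xi=\sigma_\xi=1$ for every $n$. For any fixed $C$, the lower bound eventually exceeds $C\exp(-n^{2/3}/C)$.

\section{Conclusion}

Once every small ball contains its share of the design, the normal equations of the LPE give both interpolation and the minimax rate. Adaptation requires one further variance bound. The adaptive estimator can lose continuity through empty windows, and any ridge parameter $\eta\in(0,1/n]$ prevents this at no cost in the rate.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Put $\ell=\lfloor b\rfloor$ and $\gamma=\beta\wedge(\ell+1)$, so that $b\le\gamma\le\beta$. By Taylor's formula, for some $y$ in the segment $[x,z]$,
\[
|f(z)-T_x(z)|\le\|f^{(\ell)}(y)-f^{(\ell)}(x)\|_*\,\|z-x\|^\ell\le L\|z-x\|^\gamma .
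\]
The second inequality is the H\"older condition if $\ell=\lfloor\beta\rfloor$. If $\ell<\lfloor\beta\rfloor$, it follows from $\|f^{(\ell+1)}\|_*\le L$ and the mean value inequality. It remains to use $\|z-x\|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
The first assertion follows from the continuity of $K$ away from $0$ and of matrix inversion. For the second, take $\theta=Y_jU(0)$, so that $\theta^\top U(u)=Y_j$ for all $u$. The $j$th summand of $r=r(x,\theta)$ vanishes, and the others stay bounded as $x\to X_j$. By \eqref{eq:identity}, the vector $v=\hat\theta(x)-\theta$ satisfies
\[
\|v\|\le\frac{\|r\|}\lambda,
\qquad
\frac{K(u_j)}{nh^d}\big(v^\top U(u_j)\big)^2\le v^\top B_{nx}v=v^\top r\le\frac{\|r\|^2}\lambda .
\]
Since $K(u_j)\to\infty$, we get $v^\top U(u_j)\to0$. Since $v$ is bounded and $U(u_j)\to U(0)$, it follows that $f_n(x)-Y_j=v^\top U(0)\to0$.
\end{proof}

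\begin{proof}[Proof of Lemma \ref{lem:design}]
Decrease $\Delta$ so that $\alpha\Delta\le1$. For $z\in S$ and $0<t\le2$, convexity gives $z+\frac t2(S-z)\subseteq S\cap\Ball(z,t)$. As $|S|\ge1/p_{\max}$, we obtain
\begin{equation}\label{eq:volume}
|S\cap\Ball(z,t)|\ge at^d,\qquad a=2^{-d}/p_{\max}.
\end{equation}

{\it Choice of constants.} There is $\kappa>0$ such that, for every unit vector $\theta$,
\begin{equation}\label{eq:sublevel}
\big|\{u\in\Ball(0,\Delta/2):|\theta^\top U(u)|<2\kappa\}\big|<a(\Delta/2)^d .
\end{equation}
Otherwise \eqref{eq:sublevel} fails along some $\kappa_k\to0$ and unit vectors $\theta_k\to\theta$. By uniform convergence, the set $\{u\in\Ball(0,\Delta/2):|\theta^\top U(u)|\le t\}$ then has measure at least $a(\Delta/2)^d$ for every $t>0$. Letting $t\downarrow0$, we find a nonzero polynomial vanishing on a set of positive measure, which is impossible. Next, choose $\varepsilon\in(0,\Delta/4]$ such that $\|U(u)-U(u')\|\le\kappa$ whenever $u,u'\in\Ball(0,\Delta)$ and $\|u-u'\|\le2\varepsilon$.

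{\it The event.} Let $\{z_k\}$ be a maximal $\varepsilon h$-separated subset of $S$. The balls $\Ball(z_k,\varepsilon h)$ cover $S$, and comparison of volumes shows that there are at most $(3/(\varepsilon h))^d$ of them. By \eqref{eq:volume}, each has probability at least $q=p_{\min}a(\varepsilon h)^d$ under the law of $X$. Let $\mathcal E$ be the event that each contains at least $nq/2$ design points. Chernoff's bound states that a binomial variable with mean $\nu$ is at most $\nu/2$ with probability at most $e^{-\nu/8}$. Hence $\Prob(\mathcal E^c)\le(3/(\varepsilon h))^de^{-nq/8}$.

{\it The eigenvalue.} Suppose that $\mathcal E$ holds. Take any $x\in S\setminus\{X_1,\dots,X_n\}$ and any unit vector $\theta$. By \eqref{eq:volume}, the set $\{u\in\Ball(0,\Delta/2):x+hu\in S\}$ has measure at least $a(\Delta/2)^d$. By \eqref{eq:sublevel}, it contains a point $u$ with $|\theta^\top U(u)|\ge2\kappa$. One of the covering balls contains $x+hu$. Every $X_i$ in that ball satisfies $\|u_i-u\|\le2\varepsilon$, and therefore $\|u_i\|\le\Delta$ and $|\theta^\top U(u_i)|\ge\kappa$. Keeping only these indices gives
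\[
\theta^\top B_{nx}\theta\ge\frac1{nh^d}\cdot\frac{nq}2\cdot c_0\kappa^2
=\frac{c_0\kappa^2p_{\min}a\varepsilon^d}2=:\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interp}]
The boundary of a convex set has measure zero, so the design points are almost surely distinct and interior to $S$. We apply Lemma \ref{lem:interp}. In case (a), its conditions hold by Lemma \ref{lem:design}. In case (b), $B_{nx}$ is a scalar which is positive when the window is not empty and tends to infinity as $x\to X_j$. In case (c), $\lmin(B_{nx})\ge\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:risk}]
Fix $x\in S$. Almost surely it is not a design point. Take $\theta=(h^{|s|}D^sf(x))_{|s|\le\ell}$, so that $\theta^\top U(u_i)=T_x(X_i)$, $\theta^\top U(0)=f(x)$ and $\|\theta\|\le C$. Since $|f(x)|\le\mu$, the error of $\bar f_n(x)$ is at most that of $f_n(x)$, and at most $2\mu$. Thus \eqref{eq:identity} and Lemma \ref{lem:design} give
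\begin{equation}\label{eq:split}
\big(\bar f_n(x)-f(x)\big)^2\le\lambda^{-2}\|r(x,\theta)\|^2+4\mu^2\mathbf 1(\mathcal E^c).
\end{equation}
The constants of Lemma \ref{lem:design} can be chosen independently of $b$, because $\ell\le\lfloor\beta\rfloor$ takes finitely many values.

We have $r(x,\theta)=\frac1n\sum_iZ_i-\eta\theta$, where the vectors
\[
Z_i=h^{-d}K(u_i)U(u_i)\big(f(X_i)-T_x(X_i)+\xi_i\big)
\]
are i.i.d. When $K(u_1)\ne0$, we have $\|u_1\|\le C$. Then $\|U(u_1)\|\le C$ and, by Lemma \ref{lem:taylor}, $|f(X_1)-T_x(X_1)|\le Ch^b\le C$. Moreover, $\E K^k(u_1)\le p_{\max}h^d\int K^k\le Ch^d$ for $k=1,2$. Using $\E(\xi_1\mid X_1)=0$ and $\E(\xi_1^2\mid X_1)\le\sigma^2$, we get $\|\E Z_1\|\le Ch^b$ and $\E\|Z_1\|^2\le Ch^{-d}$. As $\eta^2\le1/n\le\alpha^d/(nh^d)$,
\[
\E\|r(x,\theta)\|^2\le\|\E Z_1-\eta\theta\|^2+\frac{\E\|Z_1\|^2}n\le C\Big(h^{2b}+\frac1{nh^d}\Big).
\]

Finally, $\mu\le L_0+(\sum_i|\xi_i|^{2+\delta})^{1/(2+\delta)}$, so Jensen's inequality gives
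\begin{equation}\label{eq:mu}
\E(\mu^2\mid X_1,\dots,X_n)\le2L_0^2+2(nC_\xi)^{\frac2{2+\delta}}\le Cn .
\end{equation}
Since $\mathcal E$ depends only on the design, the last term of \eqref{eq:split} has expectation at most $Cn\Prob(\mathcal E^c)\le Cnh^{-d}e^{-cnh^d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:known}]
Here $nh^d=\alpha^dA_n$ and $h^{2\beta}=\alpha^{2\beta}/A_n$. The factors $n$ and $h^{-d}$ are at most a constant times a fixed power of $A_n$, so they are absorbed by the exponential. Part (i) follows from Proposition \ref{prop:risk} with $b=\beta$ and integration against $p$. Part (ii) follows from Corollary \ref{cor:interp}(a) and Lemma \ref{lem:design}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
Put $e_j=g_j-f$ and $R_j=\|e_j\|_{L_2}^2$. Let $\hat R_j$ be the sample mean of
\[
(Y-g_j(X))^2-\xi^2=e_j^2(X)-2\xi e_j(X).
\]
Then $\hat\jmath$ minimizes $\hat R_j$. The displayed variable has mean $R_j$ and second moment $\E e_j^4(X)+4\E[\xi^2e_j^2(X)]\le(H^2+4\sigma^2)R_j$. Let $\tau=\max_j|\hat R_j-R_j|/\sqrt{R_j}$, with $0/0=0$. Bounding the maximum of the squares by their sum gives $\E\tau^2\le N(H^2+4\sigma^2)/m$. For every $j$,
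\[
R_{\hat\jmath}-R_j\le(R_{\hat\jmath}-\hat R_{\hat\jmath})+(\hat R_j-R_j)
\le\tau\big(\sqrt{R_{\hat\jmath}}+\sqrt{R_j}\big).
\]
Hence $\sqrt{R_{\hat\jmath}}\le\sqrt{R_j}+\tau$. Square and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
(i) We have $(\hat f_n-f)^2\le(\tilde f_n-f)^2+(\tilde g_n-f)^2$, so by symmetry it suffices to consider $\tilde f_n$. Apply Lemma \ref{lem:select} conditionally on $\mathcal D_1$ with $H=2\mu$, where $\mu$ is the threshold computed from $\mathcal D_1$. Together with \eqref{eq:mu}, it gives
\begin{equation}\label{eq:oracle}
\E\|\tilde f_n-f\|_{L_2}^2\le2\min_j\E\|\bar f_{n,j}-f\|_{L_2}^2+Cn^{-\frac\delta{2+\delta}}\log^2n .
\end{equation}
The condition $\delta>4\beta/d$ means that $\frac\delta{2+\delta}>\frac{2\beta}{2\beta+d}$, so the last term is at most $C/A_n$.

Since $M/\log n\to\infty$, there is $n_0=n_0(\beta,\bmax)$ such that $\beta_{-M}\le\beta$ and $M_{\max}=\lfloor\log n\,\log\bmax\rfloor$ for $n\ge n_0$. For $n<n_0$, the risk is at most $4\E\mu^2\le Cn_0$, which suffices. For $n\ge n_0$, the numbers $\log\beta_j$ are spaced by at most $1/\log n$, and
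\[
\log\beta_{M_{\max}}\ge(\log n\,\log\bmax-1)\log\Big(1+\frac1{\log n}\Big)\ge\log\bmax-\frac C{\log n}.
\]
So the largest grid point $b=\beta_j\le\beta$ satisfies $\beta-b\le\beta\log(\beta/b)\le C/\log n$. The map $t\mapsto2t/(2t+d)$ is Lipschitz on $[0,\infty)$, whence $n^{2b/(2b+d)}\ge cA_n$. Therefore $h_j^{2b}\le C/A_n$ and $mh_j^d\ge cA_n$. Proposition \ref{prop:risk}, with sample size $m$, bounds the risk of this candidate by $C(1/A_n+n^2e^{-cA_n})\le C/A_n$. Now use \eqref{eq:oracle}.

(ii) Intersect the events of Lemma \ref{lem:design} over both subsamples and all $j$ with $\beta_j\ge1$. For these $j$ we have $h_j\ge\alpha n^{-1/(2+d)}$, and the orders are less than $\bmax$. The intersection therefore fails with probability at most
\[
Cn(\log n)^2\exp\big(-cn^{2/(2+d)}\big)\le C'\exp\big(-n^{2/(2+d)}/C'\big).
\]
On the intersection, apply Corollary \ref{cor:interp}(a) to the candidates with $\beta_j\ge1$, and Corollary \ref{cor:interp}(b) to the others. Every candidate interpolates its own subsample, so $\hat f_n$ interpolates the whole sample by the choice of $w$. Also, $\hat f_n$ is continuous wherever both selected candidates are.

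(iii) Argue in the same way, applying Corollary \ref{cor:interp}(c) to all candidates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Put $\rho=n^{-1/2}$. Let $G$ be the event that
\begin{itemize}
\item $\xi_1=1$ and $X_1\in[4\rho,5\rho]$, while $\xi_i=0$ and $X_i\in[6\rho,1]$ for all $i\ge2$;
\item each of the sets $\{X_2,\dots,X_m\}$ and $\{X_{m+1},\dots,X_n\}$ meets every subinterval of $[6\rho,1]$ of length $\rho/4$.
\end{itemize}
Partition $[6\rho,1]$ into intervals with lengths between $\rho/16$ and $\rho/8$. A union bound over them shows that, given the first condition, the second fails with probability $O(\rho^{-1}e^{-(m-1)\rho/16})=o(1)$. Hence, for large $n$,
\[
\Prob(G)=\frac\rho{2n}\Big(1-\frac1n\Big)^{n-1}(1-6\rho)^{n-1}(1-o(1))\ge e^{-7\sqrt n}.
\]
We work on $G$, where $Y_1=2$ and all other responses equal $1$.

{\it The selected bandwidth is less than $3\rho$.} The largest grid point $\beta_j\le1/2$ satisfies $1/2-\beta_j\le\beta_j/\log n$, which gives $e^{-1/4}\rho\le h_j\le\rho$. At each validation point, this candidate gives zero weight to $X_1$ and positive weight to some other design point. Its validation error is thus zero.

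Consider now a candidate with bandwidth $h\ge3\rho$. Its order is $0$ or $1$. At the leftmost validation point $x$, the kernel is positive at $u_1$ and at some other $u_i$, so $B_{mx}$ is almost surely invertible. By \eqref{eq:identity} with $\theta=U(0)$, the untruncated prediction at $x$ equals
\[
1+(mh)^{-1}K(u_1)\,U(0)^\top B_{mx}^{-1}U(u_1).
\]
For order $0$, the second term is positive. For order $1$, it is a positive multiple of $\sum_{i=2}^mK(u_i)u_i(u_i-u_1)$. Given the other design points, this sum is an affine function of $u_1$ that is positive at $0$, so it is almost surely nonzero. The prediction thus differs from $1$, also after truncation to $[-2,2]$, and this candidate is not selected.

{\it The jump.} The bandwidth $h$ of $\tilde f_n$ is less than $3\rho$. For large $n$ its order is then $0$, because order $1$ requires $h>n^{-1/3}$. Let $x_0=X_1-h\in(0,1)$. Just to the left of $x_0$ the window is empty and $\tilde f_n=0$. Just to the right it contains only $X_1$, and $\tilde f_n=2$.

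On the other hand, $\tilde g_n$ is continuous outside the finite set of points $X_k$ and $X_k\pm h_j$, where $k>m$ and $j$ ranges over the grid. Indeed, between these points each design matrix built from $\mathcal D_2$ is continuous and has constant rank, so its Moore--Penrose inverse is continuous. As $X_1$ is independent of $\mathcal D_2$, almost surely none of the points $X_1-h_j$ belongs to this finite set. Since $w(x_0)>0$, the estimator $\hat f_n$ has a jump at $x_0$.
\end{proof}

\end{document}
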